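\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[marginratio={1:1,1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\BQ}{\overline{\mathcal Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

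\title{Sharp forms of the $a$-adic duality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $a$-adic duality theorem of Kaliszewski, Omland, and Quigg is a Morita equivalence between $ax+b$-crossed products over the $a$-adic numbers and over the real line. We determine exactly when the underlying dilation actions are conjugate. This happens for multiplication by $n$ on the $n$-adic numbers, and in no other case. In particular, the $2$-adic duality theorem of Larsen and Li can be strengthened to an equivariant isomorphism. Moreover, we compute the $K$-theory of every $a$-adic algebra, find all of its real duals, and classify these algebras by two numbers.

An appendix gives a convergence theorem of Lieb-Robinson type that assumes only commutator estimates.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Cuntz} Cuntz shows that the $ax+b$-actions of $\Q\rtimes\Q^\times_+$ on the finite adeles and on $\R$ give isomorphic crossed products. This duality is extended to global fields by Cuntz and Li \cite{CL}. A $2$-adic version is due to Larsen and Li \cite{LL}, and a version for groups of matrices to Sundar \cite{Sundar}.

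In \cite{KOQ} Kaliszewski, Omland, and Quigg treat an arbitrary group $\Omega$ of $a$-adic numbers. For a nontrivial group $H\subset\Q^\times_+$ of admissible multipliers, their $a$-adic duality theorem says that
\[
\BQ(a,H):=C_0(\Omega)\rtimes(N\rtimes H)\sim_M C_0(\R)\rtimes(N^*\rtimes H),
\]
where $N$ and $N^*$ are subgroups of $\Q$ determined by $a$. Two problems are left open. First, $C_0(\Omega)\rtimes N$ and $C_0(\R)\rtimes N^*$ are isomorphic, and the actions of $H$ on them are outer conjugate once one of them is inverted. It is not decided whether there is an equivariant isomorphism \cite[Remark~4.3]{KOQ}. Second, it is asked when two of the algebras $\BQ(a,H)$ are isomorphic \cite[Question~5.14]{KOQ}. Our goal is to sharpen the duality theorem so that both problems are solved.

The first main result (Theorem~\ref{equivariant}) is that, for every integer $n\geq2$, there is an isomorphism
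\[
C_0(\Q_n)\rtimes\Z[\tfrac1n]\cong C_0(\R)\rtimes\Z[\tfrac1n]
\]
that carries multiplication by $n$ exactly to multiplication by $1/n$, and that no other $a$-adic system admits an equivariant isomorphism. To our knowledge, the existence statement is new even for $n=2$. The two automorphisms are dilations, in the sense of Laca \cite{Laca}, of endomorphisms of a Bunce-Deddens algebra, and these are implemented by two isometries in a copy of $\OO_n$. A Bogoliubov automorphism of $\OO_n$ takes one isometry to the other, but for $n=2$ it is known not to extend to the $2$-adic ring algebra \cite{ACR} (see \cite{OY} for recent work on this extension problem). We instead use a flow with long-range correction terms. The idea of such a flow is borrowed from quasi-adiabatic continuation for quantum spin systems \cite{HW,BMNS}.

The second main result (Theorem~\ref{all-duals}) applies to all $a$ and $H$. It says that
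\[
\BQ(a,H)\sim_M C_0(\R)\rtimes(M\rtimes L),
\]
for nontrivial groups $M\subset\Q$ and $L\subset\Q_+^\times$, if and only if $H$ and $L$ have the same rank and the groups of coinvariants $N^*_H$ and $M_L$ have the same order. The closest earlier results concern the case where $H$ is generated by a set $\Sigma$ of pairwise coprime integers and $N=N^*=\Z[1/m:m\in\Sigma]$. For that case Barlak, Omland, and Stammeier \cite{BOS} conjectured the $K$-theory and computed it in part, and Bruce, Kubota, and Takeishi \cite{BKT} proved the conjecture. We remove both restrictions. In particular, $H$ need not contain any integer other than $1$, so there may be no underlying action of a semigroup on $\Z$.

In the first section we fix notation, and in Section~\ref{dilations} we study dilations of isometries. The equivariant duality theorem is proved in Section~\ref{duality}, with the help of a general result from Appendix~\ref{appendix}. Finally, Section~\ref{invariants} contains the $K$-theory and the classification.

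\section{\texorpdfstring{The $a$-adic algebras and real pairs}{The a-adic algebras and real pairs}}

We recall some facts from \cite[Sections~1--3]{KOQ}. Let $a=(a_i)_{i\in\Z}$ be a sequence of integers $a_i\geq2$, and set
\[
N=\bigcup_{k\geq1}\frac{1}{a_{-1}\dotsm a_{-k}}\Z,\qquad
N^*=\bigcup_{k\geq1}\frac{1}{a_{1}\dotsm a_{k}}\Z.
\]
The group $\Omega$ is the completion of $N$ with respect to the subgroups $a_0\dotsm a_j\Z$. It is the union of a chain of compact open subgroups $\Delta_i$, $i\in\Z$, with $\Delta_i/\Delta_{i+1}\cong\Z/a_i\Z$. Here $\Delta=\Delta_0$ is the closure of $\Z$, and $N\cap\Delta=\Z$. When $a_i=n$ for all $i$, we write $\Omega=\Q_n$.

Let $S\subset\Q_+^\times$ be generated by the primes that divide infinitely many terms in each of the two tails of $a$. It acts by multiplication on $N$, $N^*$, and $\Omega$. Throughout, $H$ is a nontrivial subgroup of $S$.

\begin{defn}
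A \emph{real pair} $(M,L)$ consists of a nonzero subgroup $M\subset\Q$ and a nontrivial subgroup $L\subset\Q_+^\times$ with $hM=M$ for all $h\in L$. We put
\[
\RR(M,L)=C_0(\R)\rtimes(M\rtimes L),\qquad
g(M,L)=\Bigl\lvert M\Big/\sum_{h\in L}(h-1)M\Bigr\rvert,
\]
where $(q,h)$ acts on $\R$ by $x\mapsto hx+q$. We also write $g(a,H)=g(N^*,H)$.
\end{defn}

\begin{rem}\label{g}
If $h=m/m'\in L$ is in lowest terms, then $mM=m'M$ and $mM+m'M=M$. Hence $m'M=M$ and $(h-1)M=(m-m')M$. Since $M$ is locally cyclic, the quotient defining $g(M,L)$ is finite and cyclic. Its order is obtained from $\gcd\{m-m':m/m'\in L\}$ by deleting all prime factors $p$ with $pM=M$. For $M=N^*$, these are the primes dividing infinitely many $a_i$ with $i\geq0$.
\end{rem}

Denote the canonical unitaries in a crossed product by translations by $u_q$. The formula
\[
fu_q\mapsto f(h^{-1}\,\cdot\,)\,u_{hq}
\]
defines an action $\alpha$ of $H$ on $C_0(\Omega)\rtimes N$ and an action $\beta$ of $L$ on $C_0(\R)\rtimes M$. Their crossed products are $\BQ(a,H)$ and $\RR(M,L)$.

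\begin{thm}[{\cite[Theorem~4.1]{KOQ}}]\label{koq}
The algebras $\BQ(a,H)$ and $\RR(N^*,H)$ are Morita equivalent.
\end{thm}

For $\BQ(a,H)$ the next lemma is stated in \cite[Corollary~2.8]{KOQ}. We argue on the real side, where contractions are available even if $H$ contains no integer larger than $1$.

\begin{lem}\label{kirchberg}
The algebras $\RR(M,L)$ and $\BQ(a,H)$ are stable Kirchberg algebras in the UCT class. In particular, $\BQ(a,H)\cong\RR(N^*,H)$.
\end{lem}

\begin{proof}
The group $M$ is dense in $\R$, and a nontrivial affine map has at most one fixed point. Thus, the action of the amenable group $M\rtimes L$ is minimal and topologically free, and $\RR(M,L)$ is simple \cite{AS}. If $q\in M$ and $h\in L$ with $h<1$, then $x\mapsto h(x-q)+q$ maps every compact interval centered at $q$ into its interior. Hence $\RR(M,L)$ is purely infinite \cite{LS}. It is built from $C_0(\R)$ by crossed products by $\Z$ and inductive limits, so it is nuclear and satisfies the UCT. These properties pass to $\BQ(a,H)$ by Theorem~\ref{koq}. Both algebras are separable and nonunital, hence stable by Zhang's dichotomy \cite[Proposition~4.1.3]{Rordam}.
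\end{proof}

\section{Dilations of isometries}\label{dilations}

In this section we fix $n\geq2$ and put
\[
A=C_0(\Q_n)\rtimes\Z[\tfrac1n],\qquad B=C_0(\R)\rtimes\Z[\tfrac1n].
\]
Let $\QQ$ be the corner of $A\rtimes_{\alpha_n}\Z$ given by the projection $1_\Delta$. It contains the Bunce-Deddens algebra
\[
D=1_\Delta A1_\Delta=C(\Delta)\rtimes\Z
\]
with its canonical unitary $u$. It also contains the isometry $s=U1_\Delta$, where $U$ is the unitary implementing $\alpha_n$. We have $sxs^*=\alpha_n(x)$ for $x\in D$, and $su=u^ns$. The isometries $s_i=u^is$, $0\leq i<n$, satisfy
\begin{equation}\label{relations}
\sum_is_is_i^*=1,\qquad u^*s_i=s_{i-1}\quad(i\geq1),\qquad u^*s_0=s_{n-1}u^*.
\end{equation}

The space $Ds$ is a closed $D$-bimodule with $(Ds)(Ds)^*\subset D$. Hence every isometry $t\in Ds$ gives an injective endomorphism $\Ad t$ of $D$. Let $A_t$ be the limit of the stationary inductive system defined by $\Ad t$, with embeddings $\iota^t_k\colon D\to A_t$, $k\geq0$, such that $\iota^t_{k+1}(txt^*)=\iota^t_k(x)$. The \emph{dilation} of $t$ is the automorphism of $A_t$ given by $\iota^t_{k+1}(x)\mapsto\iota^t_k(x)$ (see \cite{Laca}).

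The second half of the following lemma is a form of the Haar multiresolution analysis. The argument follows the Hilbert module approach of Packer and Rieffel \cite{PR} and of Larsen and Raeburn \cite{LRa}.

\begin{lem}\label{haar}
The dilation of $s$ is conjugate to the automorphism $\alpha_n$ of $A$. The dilation of $t=n^{-1/2}(s_0+\dots+s_{n-1})$ is conjugate to the automorphism $\beta_{1/n}$ of $B$.
\end{lem}

\begin{proof}
For $s$, take $\iota_k=\alpha_n^{-k}|_D$, and note that the projections $\alpha_n^{-k}(1_\Delta)$ form an approximate unit for $A$.

For $t$, represent $B$ on $L^2(\R)$ by multiplications and translations. Then $\beta_{1/n}=\Ad T$, where $(T\xi)(x)=\sqrt n\,\xi(nx)$. Transport the canonical representation of $\QQ$ on $\ell^2(\Z)$ to $L^2(\R/\Z)$ by the Fourier transform. The representations of $B$ and $D$ are faithful, because these algebras are simple. Now $D$ is the closed span of the operators $f\ell_q$, where $f\in C(\R/\Z)$ and $\ell_q$ is translation by $q\in\Z[\frac1n]$, and
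\[
(t\xi)(x)=m(x)\xi(nx),\qquad m(x)=n^{-1/2}\sum_{j=0}^{n-1}e^{2\pi ijx}.
\]

For a continuous function $\psi$ on $\R$ with $\psi(x)=O(1/|x|)$ at infinity, define $V_\psi\colon L^2(\R/\Z)\to L^2(\R)$ by $V_\psi\xi=\psi\xi$. Then
\[
\norm{V_\psi}^2=\sup_x\sum_{j\in\Z}|\psi(x+j)|^2,\qquad
(V_\psi^*\zeta)(x)=\sum_{j\in\Z}(\overline\psi\zeta)(x+j).
\]
Let $\varphi(x)=\int_0^1e^{2\pi ixy}\,dy$ and $V=V_\varphi$. By Parseval's identity, $V$ is an isometry. Since $\sqrt n\,\varphi(nx)=m(x)\varphi(x)$, we have $Vt=TV$.

For $\psi\in C_c(\R)$, $f\in C(\R/\Z)$, and $F\in C_0(\R)$ we have
\begin{align*}
V_\psi f\ell_qV_\psi^*&=\sum_{j\in\Z}\psi f\,\overline{\psi(\cdot-q-j)}\,u_{q+j}\in B,\\
V_\psi^*Fu_qV_\psi&=\Bigl(\sum_{j\in\Z}(\overline\psi F)(\cdot+j)\,\psi(\cdot+j-q)\Bigr)\ell_q\in D,
\end{align*}
the first sum being finite and the second locally finite. As $V$ is a norm limit of such $V_\psi$, we get $VDV^*\subset B$ and $V^*BV\subset D$. Therefore $P=VV^*\in B$ and $VDV^*=PBP$.

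The embeddings $\iota_k(x)=T^{-k}VxV^*T^k$ satisfy $\iota_{k+1}\circ\Ad t=\iota_k=\Ad T\circ\iota_{k+1}$, and their ranges are the corners given by $T^{-k}PT^k$. It remains to see that these projections form an approximate unit. Let $F\in C_c(\R)$. For large $k$, the function $F_k=F(n^k\,\cdot\,)$ is supported in $(-\frac12,\frac12)$, and then
\[
\norm{(1-T^{-k}PT^k)F}^2=\norm{\overline{F_k}(1-P)F_k}
=\sup_x|F_k(x)|^2\bigl(1-|\varphi(x)|^2\bigr).
\]
This tends to $0$ because $\varphi(0)=1$.
\end{proof}

Next, we give a condition under which deforming an isometry does not change its dilation. A dot denotes the derivative with respect to $\theta$.

\begin{lem}\label{wave}
Let $(v_\theta)_{\theta\in[0,1]}$ be a $C^1$-path of isometries in $Ds$. Suppose there are $C>0$ and $0<\rho<1$ such that
\[
\norm{\dot v_\theta v_\theta^m}\leq C\rho^m\quad\text{for all $\theta$ and all $m\geq0$.}
\]
Then the dilations of $v_0$ and $v_1$ are conjugate.
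\end{lem}

\begin{proof}
It suffices to compare the endpoints of an interval $I$ whose length $\delta$ satisfies $\rho+C\delta<1$. Put $\epsilon_m=\sup_{\theta,\theta'\in I}\norm{\dot v_\theta v_{\theta'}^m}$, so that $\norm{(v_\theta-v_{\theta'})v_{\theta'}^m}\leq\delta\epsilon_m$ for $\theta,\theta'\in I$. The identity
\begin{equation}\label{telescope}
v_{\theta'}^m-v_\theta^m=\sum_{i<m}v_\theta^{m-1-i}(v_{\theta'}-v_\theta)v_{\theta'}^i
\end{equation}
gives $\epsilon_m\leq C\rho^m+C\delta\sum_{i<m}\rho^{m-1-i}\epsilon_i$. By induction $\epsilon_m\leq C(\rho+C\delta)^m$, so $\sum_m\epsilon_m<\infty$.

Let $v$ and $w$ be the isometries at the endpoints of $I$, and set
\[
\Psi(\iota_k^v(x))=\lim_{m\to\infty}\iota^w_{k+m}(v^mxv^{*m}).
\]
The limit exists, since consecutive terms differ by at most $2\delta\epsilon_m\norm x$. The formula is compatible with the connecting maps, so it defines an isometric homomorphism $\Psi\colon A_v\to A_w$, and $\Psi$ intertwines the dilations. Finally, \eqref{telescope} gives $\norm{(v^m-w^m)w^j}\leq\delta\sum_{i\geq j}\epsilon_i$ for all $m$. Hence
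\[
\bigl\lVert\Psi\bigl(\iota^v_{k+j}(w^jxw^{*j})\bigr)-\iota_k^w(x)\bigr\rVert
\leq2\delta\norm x\sum_{i\geq j}\epsilon_i,
\]
and letting $j\to\infty$ shows that $\Psi$ is onto.
\end{proof}

\section{\texorpdfstring{The equivariant $a$-adic duality theorem}{The equivariant a-adic duality theorem}}\label{duality}

\begin{thm}\label{equivariant}
Let $H$ be a nontrivial subgroup of $S$. The following are equivalent:
\begin{itemize}
\item[(i)] There is an isomorphism $\Psi\colon C_0(\Omega)\rtimes N\to C_0(\R)\rtimes N^*$ such that $\Psi\circ\alpha_h=\beta_{h^{-1}}\circ\Psi$ for all $h\in H$.
\item[(ii)] For some real pair $(M,L)$ there are isomorphisms $\kappa\colon H\to L$ and $\Psi\colon C_0(\Omega)\rtimes N\to C_0(\R)\rtimes M$ such that $\Psi\circ\alpha_h=\beta_{\kappa(h)}\circ\Psi$ for all $h\in H$.
\item[(iii)] $H=\langle n\rangle$ for an integer $n\geq2$, and every prime that divides some $a_i$ divides $n$.
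\end{itemize}
\end{thm}

\begin{proof}
Clearly, (i) implies (ii). We show that (iii) implies (i) in Steps~1--4, and that (ii) implies (iii) in Steps~5 and~6.

Assume (iii). Since $n\in S$, we have $N=N^*=\Z[\frac1n]$ and $\Omega=\Q_n$, so we are in the setting of Section~\ref{dilations}. Consider the isometries
\[
t=t_\theta=\frac{s_0+\theta(s_1+\dots+s_{n-1})}{\sqrt{1+(n-1)\theta^2}},\qquad0\leq\theta\leq1.
\]
By Lemma~\ref{haar}, we must show that $t_0$ and $t_1$ have conjugate dilations. Our plan is to transform this path, by automorphisms of $D$, into one to which Lemma~\ref{wave} applies.

We mostly suppress $\theta$. Put $\rho=n^{-1/2}$. All $O$-estimates are in norm, with constants depending only on $n$. Let $\Phi(x)=\sum_is_ixs_i^*$. This is a unital endomorphism of $D$ with $\Phi(x)s_i=s_ix$, and hence $\Phi(x)t=tx$. Let $\FF_k\subset D$ be the matrix algebra spanned by the elements $s_{i_1}\dotsm s_{i_k}s_{j_k}^*\dotsm s_{j_1}^*$. It commutes with $\Phi^k(D)$, and $D$ is generated by $u$ and the algebras $\FF_k$.

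\begin{step}
We first construct the correction terms. Put $w=s_{n-1}$. Then $w^*t$ is a scalar $\gamma$ with $0\leq\gamma\leq\rho$. Define skew-adjoint elements
\[
\sigma=\dot tt^*-t\dot t^*\in\FF_1,\qquad d=u^*\sigma u-\sigma\in D.
\]
The coefficients of $t$ form a real unit vector, so $\dot t^*t=0$ and $\sigma t=\dot t$. With $E_k=w^kw^{*k}$ and $P_k=t^kt^{*k}$, let
\[
G_k=E_k-(1-P_k)E_k(1-P_k)=E_kP_k+P_kE_k(1-P_k)\in\FF_k.
\]
Then $G_k$ is self-adjoint, $\norm{G_k}\leq2\gamma^k\leq2\rho^k$, and $G_kt^k=\gamma^kw^k$. Thus,
\[
z=\sum_{k\geq0}G_k\Phi^k(d)\qquad\text{and}\qquad\nu=d-z+wzw^*
\]
are skew-adjoint elements of $D$ that depend continuously on $\theta$. For $m\geq1$ we have
\begin{align*}
zt^m&=\sum_{k=0}^m\gamma^kw^k\,d\,t^{m-k}+O(\rho^m),\\
wzw^*t^m=\gamma wzt^{m-1}&=\sum_{k=1}^m\gamma^kw^k\,d\,t^{m-k}+O(\rho^m).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{nu}
\nu t^m=O(\rho^m)\quad\text{for $m\geq0$.}
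\end{equation}
\end{step}

\begin{step}
Define an endomorphism $\Lambda$ of $C([0,1],D)$, and a linear map $J$ from this algebra to $D$, by
\[
(\Lambda F)(\lambda)=\sum_{i=0}^{n-1}s_iF\Bigl(\frac{\lambda+i}{n}\Bigr)s_i^*,\qquad
J(F)=F(1)-u^*F(0)u.
\]
By \eqref{relations},
\[
u^*(\Lambda F)(0)u=\sum_{i=1}^{n-1}s_{i-1}F(i/n)s_{i-1}^*+wu^*F(0)uw^*,
\]
and therefore $J(\Lambda F)=wJ(F)w^*$. If $F(\lambda)=F(0)+\lambda F'$ is affine, then so is $\Lambda F$, and
\begin{equation}\label{affine}
(\Lambda F)(0)=\Phi(F(0))+X\Phi(F'),\qquad(\Lambda F)'=\tfrac1n\Phi(F'),
\end{equation}
where $X=\sum_i\frac ins_is_i^*\in\FF_1$.

Let $\tilde z(\lambda)=\lambda z$, and define a skew-adjoint affine function $f$ by
\[
f(\lambda)=\sigma+\lambda\nu+\tilde z(\lambda)-(\Lambda\tilde z)(\lambda).
\]
Then
\begin{equation}\label{f}
f(0)=\sigma-X\Phi(z),\qquad f'=\nu+z-\tfrac1n\Phi(z),
\end{equation}
and $J(f)=-d+\nu+z-wzw^*=0$. Set
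\[
f_m=\Lambda^mf,\qquad\eta_m=f_m(0),\qquad Z_k=\sum_{m<k}\eta_m.
\]
By \eqref{affine}, the slope of $f_m$ is $n^{-m}\Phi^m(f')$, and $\eta_{m+1}t-t\eta_m=n^{-m}Xt\,\Phi^m(f')$. Also, $\eta_0t=\dot t-Xtz$. When we add these identities and use \eqref{f}, the terms involving $z$ telescope:
\[
y_k:=Z_{k+1}t-tZ_k-\dot t=Xt\Bigl(\sum_{j<k}n^{-j}\Phi^j(\nu)-n^{-k}\Phi^k(z)\Bigr).
\]
Hence $y_k$ converges, uniformly in $\theta$, to $y=Xt\sum_{j\geq0}n^{-j}\Phi^j(\nu)\in Ds$. Since $\Phi^j(\nu)t^m=t^j\nu t^{m-j}$ for $j\leq m$, and $n^{-j}=\rho^{2j}$, it follows from \eqref{nu} that
\begin{equation}\label{y}
yt^m=O\Bigl(\sum_{j\leq m}\rho^{2j}\rho^{m-j}+\sum_{j>m}\rho^{2j}\Bigr)=O(\rho^m).
\end{equation}
\end{step}

\begin{step}
We check that the $\eta_m$ satisfy the hypotheses of Theorem~\ref{flow}. They are skew-adjoint, continuous in $\theta$, and uniformly bounded. Since $J(f_m)=0$, we have $u^*f_m(0)u=f_m(1)$, so
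\begin{equation}\label{comm-u}
\norm{[f_m(\lambda),u]}\leq\norm{f_m(\lambda)-f_m(0)}+\norm{f_m(1)-f_m(\lambda)}\leq n^{-m}\norm{f'}.
\end{equation}
Let $k\leq m$. Applying $\Lambda^k$ to $f_{m-k}-\eta_{m-k}$ gives $\norm{f_m(\lambda)-\Phi^k(\eta_{m-k})}\leq n^{k-m}\norm{f'}$. Thus, for $G\in\FF_k$ and $x\in D$,
\begin{equation}\label{comm-F}
\norm{[f_m(\lambda),G\Phi^k(x)]}\leq\norm G\bigl(2n^{k-m}\norm{f'}\norm x+\norm{[\eta_{m-k},x]}\bigr).
\end{equation}
By \eqref{comm-u}, and \eqref{comm-F} with $x=1$, the commutator of $\eta_m$ with $u$ or with a fixed element of some $\FF_k$ is bounded by a constant times $n^{-m}$, uniformly in $\theta$.

Now let a superscript $\circ$ indicate an object formed at a second parameter value $\theta'$. The same two estimates show that $[f_m(\lambda),\sigma^\circ]$ and $[f_m(\lambda),d^\circ]$ are $O(n^{-m})$. Note that $wG\Phi^k(x)w^*=wGw^*\Phi^{k+1}(x)$, and that $wGw^*,\Phi(G)\in\FF_{k+1}$ for $G\in\FF_k$. Hence \eqref{f} and the definitions of $z$ and $\nu$ give an expansion
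\[
f^\circ(\lambda)=\sigma^\circ+\sum_{k\geq0}G'_k\Phi^k(d^\circ),\qquad G_k'\in\FF_k,\quad G_k'=O(\rho^k).
\]
Using \eqref{comm-F} for the terms with $k\leq m$, we get
\[
[f_m(\lambda),f^\circ(\lambda)]=O\Bigl(n^{-m}+\sum_{k\leq m}\rho^kn^{k-m}+\sum_{k>m}\rho^k\Bigr)=O(\rho^m).
\]
Applying the homomorphism $\Lambda^j$ and evaluating at $0$ yields $[\eta_{j+m}(\theta),\eta_j(\theta')]=O(\rho^m)$, as required.
\end{step}

\begin{step}
Let $W_k$ be the unitary path in $D$ with $\dot W_k=Z_kW_k$ and $W_k(0)=1$. By Theorem~\ref{flow}, there are automorphisms $\Theta=\Theta_\theta$ of $D$ such that $W_k^*xW_k\to\Theta(x)$, uniformly in $\theta$, for each $x\in D$. The isometries $v^{(k)}=W_{k+1}^*tW_k\in Ds$ satisfy $v^{(k)}_0=s$ and
\[
\dot v^{(k)}=-W_{k+1}^*y_kW_k=-\bigl(W_{k+1}^*\,y_kt^*\,W_{k+1}\bigr)v^{(k)}.
\]
The coefficients of these linear equations converge uniformly to the continuous function $-\Theta(yt^*)$. Hence $v^{(k)}$ converges uniformly to a $C^1$-path $v$ of isometries in $Ds$, with
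\[
v_0=s,\qquad\dot v=-\Theta(yt^*)v.
\]
Passing to the limit in $\Ad v^{(k)}\circ\Ad W_k^*=\Ad W_{k+1}^*\circ\Ad t$ gives
\begin{equation}\label{intertwine}
\Ad v\circ\Theta=\Theta\circ\Ad t\quad\text{on $D$.}
\end{equation}
In particular, $v^mv^{*m}=\Theta(P_m)$, so by \eqref{y},
\[
\norm{\dot vv^m}=\norm{\Theta(yt^*)v^{m+1}}=\norm{\Theta(yt^*P_{m+1})}=\norm{yt^m}=O(\rho^m).
\]
By Lemma~\ref{wave}, the dilations of $t_0=v_0$ and $v_1$ are conjugate. By \eqref{intertwine}, so are those of $v_1$ and $t_1$. This proves (i).
\end{step}

\begin{step}
Now assume (ii), and let $E\colon C_0(\Omega)\rtimes N\to C_0(\Omega)$ be the canonical conditional expectation, which is $H$-equivariant. Let $h\in H$ satisfy $\kappa(h)<1$, and choose $e\in C_c(\R)$ with $e(0)=1$. Then $\beta_{\kappa(h)}^{-k}(e)\to1$ strictly. Hence $x=\Psi^{-1}(e)$ satisfies $\alpha_h^{-k}(x)1_\Delta\to1_\Delta$. Applying $E$ and evaluating at $1\in\Delta$ gives $E(x)(h^k)\to1$.

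It follows that the points $h^k\in N$, $k\geq0$, lie in a compact subset of $\Omega$. They therefore lie in finitely many cosets of $N\cap\Delta=\Z$. So their denominators are bounded, and $h$ is an integer. Thus, every element of $H$ is an integer or the inverse of one. In particular, $H$ is discrete in $\R_+^\times$, and so $H=\langle n\rangle$ for an integer $n\geq2$.
\end{step}

\begin{step}
The action $\beta$ has at most one invariant state. Indeed, such a state $\omega$ restricts to an $L$-invariant probability measure on $\R$, which must be the point mass at $0$. Hence $C_0(\R)$ is in the multiplicative domain of $\omega$. Given $q\neq0$ in $M$, choose $e\in C_c(\R)$ with $e(0)=1$ and $e(-q)=0$. Then for $F\in C_0(\R)$,
\[
\omega(Fu_q)=\omega(Fu_qe)=\omega\bigl(e(\cdot-q)Fu_q\bigr)=e(-q)\omega(Fu_q)=0,
\]
so $\omega$ is determined.

Suppose that a prime $p$ divides $a_i$ but not $n$. There is a continuous surjective homomorphism $\Delta_i\to\Z/p\Z$. The complement of its kernel is a nonempty compact set that is mapped into itself by multiplication by $n$, so it carries an invariant probability measure. Composing this measure and the point mass at $0$ with $E$, we get two different $\alpha$-invariant states. This contradicts (ii), and (iii) follows.\qedhere
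\end{step}
\end{proof}

\begin{rem}
Taking crossed products in (i) gives an isomorphism
\[
C_0(\Q_n)\rtimes\bigl(\Z[\tfrac1n]\rtimes\langle n\rangle\bigr)\cong C_0(\R)\rtimes\bigl(\Z[\tfrac1n]\rtimes\langle n\rangle\bigr)
\]
that maps $A$ onto $B$ and sends the canonical unitary of $n$ to that of $1/n$. For $n=2$ this strengthens \cite[Theorem~7.5 and Remark~7.6]{LL}. The proof uses neither Theorem~\ref{koq} nor any classification theorem.
\end{rem}

\begin{ex}
On $\Q_6$ there is an equivariant isomorphism for $H=\langle6\rangle$ and for $H=\langle12\rangle$, but not for $\langle2\rangle$, $\langle\frac32\rangle$, or $\langle2,3\rangle$. There is none for the action of $\Q_+^\times$ on the finite adeles considered in \cite{Cuntz}.
\end{ex}

\section{\texorpdfstring{$K$-theory and isomorphism results}{K-theory and isomorphism results}}\label{invariants}

We use the Pimsner-Voiculescu sequence, the K\"unneth theorem, and the UCT as presented in \cite{Blackadar}. The first of these, together with the five lemma and continuity of $K$-theory, gives the following standard principle.
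\begin{itemize}
\item[($*$)] If an equivariant homomorphism induces an isomorphism in $K$-theory, then so does its crossed product by a countable torsion-free abelian group.
\end{itemize}

Spaces are second countable, locally compact, and Hausdorff, and $K^j(X)=K_j(C_0(X))$ with $j$ taken modulo $2$. The Chern character is a natural isomorphism from $K^*(X)\otimes\Q$ onto compactly supported \v Cech cohomology $H_c^*(X;\Q)$. For a $\Z^r$-space $X$, let $T(X)=(X\times\R^r)/\Z^r$ be the mapping torus, a bundle over $\T^r$ with fiber $X$. Green's imprimitivity theorem and the Connes-Thom isomorphism give
\begin{equation}\label{torus}
K_j(C_0(X)\rtimes\Z^r)\cong K^{j+r}(T(X)).
\end{equation}

Mapping tori are also the main tool in \cite{BKT}. The groups we need are torsion groups, so the Chern character does not see them. We get around this by applying it to auxiliary spaces on whose $K$-theory the action is trivial.

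\begin{lem}\label{thom}
Let $R$ be a unital subring of $\Q$, and let $X$ and $Y$ be $\Z^r$-spaces. Suppose that $K^e(X)\cong R$ with trivial action, that $K^{e+1}(X)=0$, and that $K^*(Y)$ is an $R$-module. Then
\[
K^{j+e}(T(X\times Y))\cong K^j(T(Y)).
\]
\end{lem}

\begin{proof}
The space $H_c^*(X;\Q)$ is one-dimensional with trivial action. So the Leray spectral sequence with compact supports of $T(X)\to\T^r$ has a single nonzero row, equal to $H^*(\T^r;\Q)$. Hence $K^*(T(X))$ has total rank $2^r$.

Let $T_k$ be the mapping torus for the first $k$ generators, so that $T_0=X$ and $T_r=T(X)$. Then $T_{k+1}$ is the mapping torus of a homeomorphism $\psi_k$ of $T_k$, and there is an exact sequence
\[
\dotsb\to K^j(T_{k+1})\to K^j(T_k)\xrightarrow{1-\psi_k^*}K^j(T_k)\to K^{j+1}(T_{k+1})\to\dotsb.
\]
At each stage the total rank at most doubles, and it doubles only if $1-\psi_k^*$ has torsion image. This must therefore hold for every $k$. It follows by induction that $K^*(T_k)$ is torsion-free and $\psi_k^*=1$. Thus, all restriction maps are onto, and some $\tau\in K^e(T(X))$ restricts to $1\in R\cong K^e(X)$.

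For a locally closed set $C\subset\T^r$, the space $T(X\times Y)|_C$ is closed in $T(X)\times(T(Y)|_C)$. Exterior product with $\tau$, followed by restriction, gives maps
\[
K^j(T(Y)|_C)\to K^{j+e}(T(X\times Y)|_C),
\]
which commute up to sign with the six-term sequences. Let $C$ be an open cell of the standard cubical decomposition of $\T^r$. After pulling back to the corresponding closed cube, the bundles are trivial and $\tau$ is the constant class $1$. The map is then
\[
K^j(C\times Y)\to R\otimes K^j(C\times Y)\cong K^{j+e}(X\times C\times Y),\qquad x\mapsto1\otimes x,
\]
which is bijective because $K^j(C\times Y)$ is an $R$-module. Induction over the skeleta and the five lemma finish the proof.
\end{proof}

Every subgroup of $\Q_+^\times$ is free abelian. When its rank $r$ is infinite, the exponents below denote countably infinite direct sums.

\begin{prop}\label{ktheory}
Let $(M,L)$ be a real pair, $r=\rank L$, and $g=g(M,L)$. If $r=1$, then
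\[
K_0(\RR(M,L))\cong\Z\oplus\Z/g\Z,\qquad K_1(\RR(M,L))\cong\Z.
\]
If $2\leq r\leq\infty$, then for $j=0,1$,
\[
K_j(\RR(M,L))\cong\Z^{2^{r-1}}\oplus(\Z/g\Z)^{2^{r-2}}.
\]
\end{prop}

\begin{proof}
We begin with a homotopy argument as in \cite{CL,BOS}. The group $M\rtimes L$ acts on $\R\times[0,1]$ in two ways, with $(q,h)$ sending $(x,\lambda)$ to $(hx+\lambda q,\lambda)$ or to $(h^\lambda x,\lambda)$. Together these connect the $ax+b$-action to the trivial action. Applying ($*$) to the endpoint evaluations, first for $M$ and then for $L$, we get $K_j(\RR(M,L))\cong K_{j+1}(C^*(M\rtimes L))$.

Let $V_M=\widehat M\setminus\{1\}$. The quotient map $C^*(M\rtimes L)\to C^*(L)$ splits, so
\begin{equation}\label{split}
K_j(\RR(M,L))\cong K_{j+1}(C^*(L))\oplus K_{j+1}(C_0(V_M)\rtimes L).
\end{equation}
The first summand is $\Z^{2^{r-1}}$. Since $M$ is an increasing union of cyclic groups, $K^0(V_M)=0$ and $K^1(V_M)\cong M$, with $L$ acting by multiplication.

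Suppose that $r$ is finite, and let $h_1,\dots,h_r$ be a basis of $L$. Put $R=\Z[1/p:pM=M]$, and choose a nonzero $q\in M$ whose class generates $M/(h_1-1)M$. The $L$-equivariant embedding $R\to M$, $x\mapsto xq$, induces a surjection
\[
R/(h_1-1)R\to M/(h_1-1)M,
\]
and this is bijective because the two groups have the same order by Remark~\ref{g}. As $h_1-1$ is injective on $R$ and on $M$, the Pimsner-Voiculescu sequence shows that $C_0(V_R)\rtimes\langle h_1\rangle\to C_0(V_M)\rtimes\langle h_1\rangle$ is an isomorphism in $K$-theory. By ($*$), the same holds for the crossed products by $L$. Since $g(R,L)=g$, we may replace $V_M$ by $V=V_R$.

Let $\Pi$ be the space $V^r$, where $h_i$ acts in the given way on the $i$th factor and trivially on the others. Let $\Pi'$ be defined likewise, with $h_i$ acting as $h_i^{-1}$ on the $i$th factor. By the K\"unneth theorem, both $\Pi'\times\Pi$ and $V\times\Pi'$ satisfy the assumptions on $X$ in Lemma~\ref{thom}, with $e=0$ and $e=r+1$, respectively. Using \eqref{torus} and then the lemma twice, we find
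\begin{align*}
K_{j+1}(C_0(V)\rtimes L)&\cong K^{j+r+1}(T(V))\\
&\cong K^{j+r+1}(T(V\times\Pi'\times\Pi))\cong K^j(T(\Pi)).
\end{align*}
Now $T(\Pi)=Y_1\times\dots\times Y_r$, where $Y_i$ is the mapping torus of $h_i$ on $V$. We have $K^1(Y_i)=0$, while $K^0(Y_i)\cong R/(h_i-1)R$ is cyclic of some order $g_i$, and $\gcd(g_1,\dots,g_r)=g$. By the UCT, $C_0(Y_i)$ is $KK$-equivalent to the Cuntz algebra $\OO_{g_i+1}$. Both $K$-groups of $\OO_{k+1}\otimes\OO_{l+1}$ are cyclic of order $\gcd(k,l)$, so that algebra is $KK$-equivalent to $\OO_{\gcd(k,l)+1}\otimes C(\T)$. By induction,
\[
K^j(T(\Pi))\cong K_j\bigl(\OO_{g+1}\otimes C(\T^{r-1})\bigr)\cong(\Z/g\Z)\otimes K^j(\T^{r-1}).
\]
With \eqref{split}, this proves the formulas for finite $r$.

Finally, let $h_1,h_2,\dots$ be an infinite basis of $L$, and put $I_k=C_0(V_M)\rtimes\langle h_1,\dots,h_k\rangle$. For large $k$ we have $g(M,\langle h_1,\dots,h_k\rangle)=g$, so $K_j(I_k)\cong(\Z/g\Z)^{2^{k-2}}$ and $|K_*(I_{k+1})|=|K_*(I_k)|^2$. By the Pimsner-Voiculescu sequence, this forces $h_{k+1}$ to act trivially on $K_*(I_k)$, and so $K_j(I_k)\to K_j(I_{k+1})$ is injective. An injection between finitely generated free $\Z/g\Z$-modules splits and has free cokernel. Hence the limit is a countably infinite direct sum of copies of $\Z/g\Z$.
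\end{proof}

\begin{thm}\label{all-duals}
Let $H$ be a nontrivial subgroup of $S$, and let $(M,L)$ be a real pair. The following are equivalent:
\begin{itemize}
\item[(i)] $C_0(\Omega)\rtimes(N\rtimes H)\cong C_0(\R)\rtimes(M\rtimes L)$.
\item[(ii)] $C_0(\Omega)\rtimes(N\rtimes H)\sim_M C_0(\R)\rtimes(M\rtimes L)$.
\item[(iii)] $\rank H=\rank L$ and $g(a,H)=g(M,L)$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{koq}, the $K$-theory of $\BQ(a,H)$ is given by Proposition~\ref{ktheory} with $r=\rank H$ and $g=g(a,H)$. In that proposition, $K_0$ has rank $2^{r-1}$, and its torsion subgroup has exponent $g$. So (ii) implies (iii). Stable Kirchberg algebras in the UCT class with isomorphic $K$-groups are isomorphic, by the Kirchberg-Phillips theorem \cite[Theorem~8.4.1]{Rordam}. Hence (iii) implies (i) by Lemma~\ref{kirchberg}. Clearly, (i) implies (ii).
\end{proof}

Taking $M$ to be the group $N^*$ of a second sequence $b$, we obtain the answer to \cite[Question~5.14]{KOQ}.

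\begin{cor}
Two $a$-adic algebras $\BQ(a,H)$ and $\BQ(b,L)$ are isomorphic if and only if $\rank H=\rank L$ and $g(a,H)=g(b,L)$.
\end{cor}

\begin{ex}
Let $a_i=105$ for all $i$, and let $H=\langle\frac53,\frac73\rangle$, which contains no integer other than $1$. Then $g(a,H)=2$, both $K$-groups of $\BQ(a,H)$ are $\Z^2\oplus\Z/2\Z$, and
\[
\BQ(a,H)\cong C_0(\R)\rtimes\bigl(\Z[\tfrac1{15}]\rtimes\langle3,5\rangle\bigr).
\]
Replacing $105$ by $210$ in the negative tail of $a$ does not change the algebra up to isomorphism. Doing so in the positive tail removes the torsion.
\end{ex}

\appendix

\section{A convergence theorem of Lieb-Robinson type}\label{appendix}

Here we prove the result used in Step~4 of Theorem~\ref{equivariant}. The method is the commutator iteration of Lieb and Robinson \cite{LRo}. We give the proof because the usual statements are formulated for tensor products of local algebras, whereas we have only commutator estimates.

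\begin{thm}\label{flow}
Let $D$ be a unital $C^*$-algebra, $C>0$, and $0<\rho<1$. Let $\eta_j\colon[0,1]\to D$, $j\geq0$, be continuous paths of skew-adjoint elements such that
\[
\norm{\eta_j(\theta)}\leq C,\qquad\norm{[\eta_i(\theta),\eta_j(\theta')]}\leq C\rho^{|i-j|}
\]
for all $i,j,\theta,\theta'$. Suppose that $D$ is generated by elements $x$ with
\begin{equation}\label{local}
\sup_{j,\theta}\rho^{-j}\norm{[\eta_j(\theta),x]}<\infty.
\end{equation}
Put $Z_k=\sum_{j<k}\eta_j$, and let $W_k$ solve $\dot W_k=Z_kW_k$, $W_k(0)=1$. Then there are automorphisms $\Theta_\theta$ of $D$ such that, for every $x\in D$,
\[
W_k(\theta)^*xW_k(\theta)\to\Theta_\theta(x)\quad\text{uniformly in $\theta$.}
\]
\end{thm}

\begin{proof}
Let $\tau^k_{\theta,\theta'}=\Ad\bigl(W_k(\theta)W_k(\theta')^*\bigr)$, and choose $\delta>0$ such that
\[
c:=\max\{\rho e^{12C\delta},12eC\delta\}<1.
\]
Fix $k$, $\theta'$, and an element $x$ satisfying \eqref{local}, and put $x(\theta)=\tau^k_{\theta,\theta'}(x)$. Below, $C_x$ and $C_x'$ are constants that do not depend on any of the indices or parameters. Define
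\[
F_m(\theta)=\sup\{\norm{[\eta_i(\theta''),x(\theta)]}:i\geq m,\ \theta''\in[0,1]\}.
\]
These functions are continuous, decreasing in $m$, and bounded by $2C\norm x$.

For a fixed element $\eta=\eta_i(\theta'')$, the Jacobi identity gives
\[
\frac{d}{d\theta}[\eta,x(\theta)]=\bigl[Z_k(\theta),[\eta,x(\theta)]\bigr]+\sum_{j<k}\bigl[[\eta,\eta_j(\theta)],x(\theta)\bigr].
\]
The first term generates an isometric evolution, so
\[
\norm{[\eta,x(\theta)]}\leq\norm{[\eta,x]}+\Bigl\lvert\int_{\theta'}^\theta\sum_{j<k}\bigl\lVert\bigl[[\eta,\eta_j(\vartheta)],x(\vartheta)\bigr]\bigr\rVert\,d\vartheta\Bigr\rvert.
\]
Let $i\geq m\geq l\geq1$. The terms with $|i-j|>l$ add up to at most $4C\norm x\rho^l/(1-\rho)$. There are at most $3l$ other terms, and by the Jacobi identity each of them is at most $4CF_{m-l}(\vartheta)$. Hence
\[
F_m(\theta)\leq C_x\rho^l+12Cl\,\Bigl\lvert\int_{\theta'}^\theta F_{m-l}(\vartheta)\,d\vartheta\Bigr\rvert.
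\]
Start with $m=l^2$ and iterate $l$ times. For $|\theta-\theta'|\leq\delta$ we get, using $l^l\leq e^ll!$,
\[
F_{l^2}(\theta)\leq C_x\rho^le^{12Cl\delta}+2C\norm x\frac{(12Cl\delta)^l}{l!}\leq C_x'c^l.
\]
The derivative of $\vartheta\mapsto\tau^{k+1}_{\theta,\vartheta}(x(\vartheta))$ is $-\tau^{k+1}_{\theta,\vartheta}([\eta_k(\vartheta),x(\vartheta)])$. Therefore
\[
\norm{\tau^{k+1}_{\theta,\theta'}(x)-\tau^k_{\theta,\theta'}(x)}
\leq\Bigl\lvert\int_{\theta'}^\theta F_k(\vartheta)\,d\vartheta\Bigr\rvert
\leq C_x'c^{\lfloor\sqrt k\rfloor}\quad\text{for $k\geq1$,}
\]
and the right hand side is summable.

Thus, $\tau^k_{\theta,\theta'}(x)$ converges uniformly for $|\theta-\theta'|\leq\delta$. The elements $x$ with this property form a $C^*$-subalgebra, which must be all of $D$. Since the maps are isometric, the convergence is also uniform for $x$ in a compact set. Dividing the interval between $\theta'$ and $\theta$ into $\lceil1/\delta\rceil$ equal parts and composing, we obtain uniform convergence for all $\theta,\theta'\in[0,1]$. The limits are homomorphisms with $\tau_{\theta,\theta'}\circ\tau_{\theta',\theta}=\mathrm{id}$, and we take $\Theta_\theta=\tau_{0,\theta}$.
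\end{proof}

\end{document}
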